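# Realization via preorderings: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dritschel (arXiv:1503.01319) states a realization theorem for preorderings of test functions. He deduces that $2^{d-2}$-contractive representations of the polydisk algebra $A(\mathbb D^d)$ are completely contractive. Neither statement can be proved at full strength, because both are false. For every $d\ge3$ and $n\ge2$ we construct a representation of $A(\mathbb D^d)$ that is $n$-contractive but not $(n+1)$-contractive. We then give a short, self-contained proof of a corrected realization theorem. Its main step, the two-term kernel decomposition of an operator-valued Schur function, follows from one Schur complement.

## 1. Introduction

### The claims

Let $\psi_1,\dots,\psi_d:X\to\mathbb D$ separate the points of a set $X$. On $X=\mathbb D^d$ we always use the coordinate functions. A *preordering* is a finite set $\Lambda\subset\mathbb N^d\setminus\{0\}$ such that each coordinate is nonzero in some element. Up to relabelling, the standard *ample* and *nearly ample* preorderings are
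$$\Lambda^a=\{\mathbf 1\},\qquad \Lambda^{na}=\{\mathbf 1-e_1,\mathbf 1-e_2\},\qquad \mathbf 1=(1,\dots,1).$$
Put
$$\Delta_\lambda(x,y)=\prod_j\bigl(1-\psi_j(x)\overline{\psi_j(y)}\bigr)^{\lambda_j}
=\psi^+_\lambda(x)\psi^+_\lambda(y)^*-\psi^-_\lambda(x)\psi^-_\lambda(y)^*.$$
The rows $\psi_\lambda^+$ and $\psi_\lambda^-$, of length $n_\lambda=2^{|\lambda|-1}$, list the even and odd subproducts of $\psi^\lambda$, with multiplicity.

An *auxiliary test function* is a function $\sigma_\lambda:X\to M_{n_\lambda}$ with $\psi^+_\lambda\sigma_\lambda=\psi_\lambda^-$ and $\|\sigma_\lambda(x)\|<1$. One choice is $\sigma_\lambda(x)=\psi_\lambda^{+}(x)^*\psi^-_\lambda(x)/\|\psi_\lambda^+(x)\|^2$.

For kernels, $k\ge0$ means positive semidefinite. An $L(\mathcal H)$-valued kernel $k\geq 0$ is *admissible* if $\Delta_\lambda k\ge0$ for all $\lambda\in\Lambda$. Consider three conditions on a function $\varphi:X\to L(\mathcal H)$.

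- **(SC)** The kernel $(I-\varphi(x)\varphi(y)^*)\otimes k(x,y)$ is positive for every admissible $k$.
- **(AD)** There are kernels $\Gamma_\lambda\ge0$ with $I-\varphi(x)\varphi(y)^*=\sum_{\lambda\in\Lambda}\Delta_\lambda(x,y)\Gamma_\lambda(x,y)$.
- **(TF)** There are a Hilbert space $\mathcal E=\bigoplus_\lambda\mathcal E_\lambda\otimes\mathbb C^{n_\lambda}$ and a unitary $W=(W_{ij})$ on $\mathcal E\oplus\mathcal H$ such that
$$\varphi=W_{22}+W_{21}\sigma(I-W_{11}\sigma)^{-1}W_{12},\qquad \sigma=\bigoplus_\lambda I\otimes\sigma_\lambda .$$

The main claims of [8] are as follows.

1. For every preordering, (SC) $\Leftrightarrow$ (AD) $\Rightarrow$ (TF) (Theorem 4.2).
2. For $\Lambda^a$ and suitable $\sigma_\lambda$, all three conditions are equivalent, and they are equivalent to certain von Neumann inequalities (Theorems 4.3 and 4.9).
3. The preorderings $\Lambda^a$ and $\Lambda^{na}$ give the same functions, on $\mathbb D^d$ and on every $X$ (Theorems 4.13 and 4.14).
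4. Every $2^{d-2}$-contractive representation of $A(\mathbb D^d)$ is completely contractive, as is every weakly continuous one of $H^\infty(\mathbb D^d)$ (abstract and Corollary 5.3).

Here *weakly continuous* means that bounded nets converging pointwise in norm are sent to weakly convergent nets.

### Results

Claim 1 is true, and so is the equality of classes in Claim 3 on the polydisk. Claims 2 and 4 and the general form of Claim 3 are false.

**Theorem A.** *Let $d\ge3$ and $n\ge2$. There is a weakly continuous unital homomorphism $\pi:H^\infty(\mathbb D^d)\to M_{2n+2}$ that is $n$-contractive, but whose restriction to $A(\mathbb D^d)$ is not $(n+1)$-contractive. The failure occurs at a homogeneous linear matrix polynomial.*

Taking $n=2^{d-2}$ refutes Claim 4 for every $d\ge3$. For $d=2$ that claim is Andô's theorem [2].

A *Schur function* is a holomorphic function on $\mathbb D^d$ whose values are contractions.

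**Theorem B.**

*(a) Let $d\ge3$. For any finite family of holomorphic square matrix functions $\sigma_\lambda$ on $\mathbb D^d$, of any sizes, with $\|\sigma_\lambda(z)\|<1$, some matrix Schur function fails (TF). No finite family, holomorphic or not, makes (TF) characterize the matrix Schur functions.*

*(b) For every $d\ge2$, there are $d$ test functions on a two-point set and a scalar function that satisfies (SC) for $\Lambda^a$ but not for $\Lambda^{na}$.*

To state the corrected theorem, we replace (TF) by the linear system behind it.

- **(TF′)** There are $\mathcal E$ and a unitary $W$ as above, and functions $\gamma_\lambda:X\to L(\mathcal E_\lambda,\mathcal H)$, such that the rows $\gamma^\pm=(\gamma_\lambda\otimes\psi^\pm_\lambda)_\lambda$ satisfy
$$[\,\gamma^-(x)\ \ I\,]\,W=[\,\gamma^+(x)\ \ \varphi(x)\,]\qquad(x\in X).$$

For a commuting tuple $T$ and $\mu\in\{0,1\}^d$, put $\Delta_\mu[T]=\sum_{\nu\le\mu}(-1)^{|\nu|}T^\nu T^{*\nu}$. For $\Lambda\in\{\Lambda^a,\Lambda^{na}\}$, a *Brehmer representation* is a bounded unital representation $\pi$ of $H^\infty(\mathbb D^d,L(\mathcal H))$, contractive on constants, such that the operators $T_j=\pi(z_jI)$ satisfy $\Delta_\mu[T]\ge0$ whenever $\mu\le\lambda\in\Lambda$. This tightens the definition in [8], for the reasons given in Remark 6.

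**Theorem C.** *Let $\mathcal H$ be any Hilbert space and $\varphi:X\to L(\mathcal H)$ any function.*

*(a) For every preordering, (SC), (AD) and (TF′) are equivalent. They imply (TF) for every choice of auxiliary test functions.*

*(b) Let $X=\mathbb D^d$ with $d\geq2$, and let $\Lambda$ be $\Lambda^a$ or $\Lambda^{na}$. Then these three conditions are also equivalent to each of:*

- **(S)** *$\varphi$ is a Schur function.*
- **(vN)** *$\varphi\in H^\infty(\mathbb D^d,L(\mathcal H))$, and $\|\pi(\varphi)\|\le1$ for every weakly continuous Brehmer representation $\pi$.*

We make no claim about the von Neumann conditions of [8] over general sets $X$.

### Previous work and what is new

Parrott [16] found contractive representations of $A(\mathbb D^3)$ that are not completely contractive. The further examples in [3] already fail to be 2-contractive. The reduction of Parrott's homomorphisms to linear maps is due to Misra and Paulsen [15, 17], and was recently applied to the tetrablock [14]. Our averaging over clock and shift matrices is related to the dilations of Gerhold and Shalit [10]. To my knowledge, Theorems A and B and the rigidity argument behind them are new.

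The substantial part of Theorem C is (S) $\Rightarrow$ (AD) for $\Lambda^{na}$. It is due to Agler [1] for $d=2$, and to Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman [11] in general. The proofs I know use one of the following:

- Andô's theorem and cone separation [1];
- multi-evolution scattering systems [4, 11];
- Bernstein–Szegő measures and approximation by rational inner functions [12];
- on the bidisk, invariant subspaces for inner functions [6] or matrix Fejér–Riesz factorization [13], followed by approximation.

Related dilations are constructed in [5].

Our proof, Proposition 5, is an explicit formula followed by two applications of a one-line lemma. It covers all $d$ and $\mathcal H$ at once, with no dilation, separation or inner approximation theorem. The idea of splitting along a half-space of frequencies comes from [4, 11]; see also [6, 7]. Part (a) of Theorem C is a streamlined form of the standard separation and lurking isometry arguments [1, 9]. No result of [8] is used.

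## 2. Two elementary lemmas

**Lemma 1.** *Let $L=\begin{pmatrix}K&0\\H&M\end{pmatrix}$ with $\|K\|<1$, and put*
$$Y=I-MM^*-H(I-K^*K)^{-1}H^*.$$
*Then $\|L\|\le1$ if and only if $Y\ge0$. If $\|L\|<1$, then $Y$ is invertible and $Y^{-1}$ is the lower right corner of $(I-LL^*)^{-1}$.*

*Proof.* We have
$$I-LL^*=\begin{pmatrix}I-KK^*&-KH^*\\-HK^*&I-MM^*-HH^*\end{pmatrix}.$$
Since $I+K^*(I-KK^*)^{-1}K=(I-K^*K)^{-1}$, the Schur complement of the upper left corner is $Y$. ∎

**Lemma 2.** *If $R$ is positive and invertible and $S^*RS=R$, then $SR^{-1}S^*\le R^{-1}$.*

*Proof.* The operator $J=R^{1/2}SR^{-1/2}$ is an isometry, so $JJ^*\le I$. ∎

## 3. The counterexample

Fix $N\ge3$ and $q=e^{2\pi i/N}$. On $\mathbb C^N$, with indices modulo $N$, define
$$(Ux)_k=q^kx_k,\qquad (Vx)_k=x_{k-1}.$$
Then $UV=qVU$. Let
$$s=\max\{\|aI+bU+cV\|:\ |a|=2,\ |b|=|c|=1\}.$$

**Lemma 3.** *Suppose $(a,b,c)$ attains this maximum, and $x$ is a unit vector with $\|(aI+bU+cV)x\|=s$. Then $x,Ux,Vx$ are linearly independent.*

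*Proof.* Write $D=aI+bU=\operatorname{diag}(m_k)$, where $m_k=a+bq^k\ne0$. Let $D=\Omega|D|$ be its polar decomposition, and choose $c'$ with $(c')^N=\det\Omega$. The cyclic shift $c'\Omega^*V$ has unimodular weights with product 1, so it equals $EVE^*$ for a diagonal unitary $E$. Thus $D+c'V=\Omega E(|D|+V)E^*$, and so $\||D|+V\|\le s$.

Writing $|x|=(|x_k|)_k$, we obtain
$$s=\|(D+cV)x\|\le\bigl\|(|D|+V)|x|\bigr\|\le s. \tag{1}$$
Hence $|x|$ is an eigenvector of $(|D|+V)^*(|D|+V)$ with eigenvalue $s^2$. This matrix has nonnegative entries, and its $(k,k-1)$ entries are positive. So $x_k=0$ would force $x_{k-1}=0$, and eventually $x=0$. Therefore no $x_k$ vanishes, and in particular $x$ and $Ux$ are independent. Equality in the triangle inequalities in (1) now gives
$$t_k:=\frac{cx_{k-1}}{m_kx_k}>0\qquad\text{for all }k.$$

Suppose $cVx=\alpha x+\beta Ux$. Then $t_k=f(q^k)$, where $f(\zeta)=(\alpha+\beta\zeta)/(a+b\zeta)$. A nonconstant Möbius map that is real at three points of $\mathbb T$ maps $\mathbb T$ onto $\mathbb R\cup\{\infty\}$, so its pole lies on $\mathbb T$. Since $|a/b|=2$, the function $f$ must be a constant $t>0$.

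Thus $cVx=tDx$, and
$$s^2x=(D+cV)^*(D+cV)x=(1+t)|D|^2x+(1+t^{-1})x .$$
It follows that $|a+bq^k|$ does not depend on $k$. The $N\geq3$ points $q^k$ then lie on two circles with different centres, which is impossible. ∎

For matrices $C_1,C_2,C_3\in M_n$, write $C(z)=\sum_j z_jC_j$ and $\|C\|_\infty=\max_{z\in\mathbb T^3}\|C(z)\|$.

**Proposition 4.** *There are $A_j,B_j\in M_N$, $j=1,2,3$, such that*

1. $\|B\|_\infty=1$ *and* $\|\sum_jB_j\otimes A_j\|=1$;
2. $\|\sum_jC_j\otimes A_j\|<1$ *whenever $n<N$, $C_j\in M_n$ and $\|C\|_\infty\le1$.*

*Proof.* **Step 1: the polynomial $B$.** With $a,b,c,x$ as in Lemma 3, put
$$(B_1,B_2,B_3)=s^{-1}(aI,bU,cV),\qquad y=B(\mathbf 1)x.$$
Then $\|B\|_\infty=1$, $\|y\|=1$ and $B(\mathbf 1)^*y=x$.

By Lemma 3, the three vectors $B_jx$ are independent. So are the three vectors $B_j^*y$. Indeed, the reflection $(Jv)_k=v_{-k}$ conjugates $U^*,V^*$ to $U,V$, so Lemma 3 applies to $(\bar a,\bar b,\bar c)$ and $Jy$.

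Let $\mathcal W=\{U^kV^l:0\le k,l<N\}$. For each $g\in\mathcal W$ there is $\chi(g)\in\mathbb T^3$ with $gB_jg^*=\chi_j(g)B_j$. Thus $B(\chi(g))=gB(\mathbf 1)g^*$, and
$$B(\chi(g))\,gx=gy,\qquad B(\chi(g))^*\,gy=gx. \tag{2}$$

The matrices $g/\sqrt N$ form an orthonormal basis of $M_N$ for the Hilbert–Schmidt norm $\|\cdot\|_2$. Parseval's identity gives $\frac1N\sum_g|\langle gv,w\rangle|^2=\|v\|^2\|w\|^2$. Summing over the rows of an $n\times N$ matrix $P$, we get
$$\frac1N\sum_g\|Pgv\|^2=\|P\|_2^2\qquad(\|v\|=1). \tag{3}$$

**Step 2: the matrices $A_j$.** Define $A_j$ through its transpose:
$$A_j^{\mathsf T}=\frac1N\sum_g\chi_j(g)\,(gx)(gy)^* .$$
Identify $\mathbb C^n\otimes\mathbb C^N$ with the $n\times N$ matrices, so that $C_j\otimes A_j$ acts by $P\mapsto C_jPA_j^{\mathsf T}$. Then
$$\Bigl\langle\Bigl(\sum_jC_j\otimes A_j\Bigr)P,Q\Bigr\rangle=\frac1N\sum_g\bigl\langle C(\chi(g))Pgx,\,Qgy\bigr\rangle. \tag{4}$$
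By (3) and Cauchy–Schwarz, $\|\sum C_j\otimes A_j\|\le\|C\|_\infty$ for every $n$. For $C=B$ and $P=Q=I/\sqrt N$, the right side of (4) equals 1 by (2). This proves assertion 1.

**Step 3: the case of equality.** Suppose $C_j\in M_n$, $\|C\|_\infty\le1$ and $\|\sum C_j\otimes A_j\|=1$. We show that $n\ge N$.

Choose $P,Q$ with $\|P\|_2=\|Q\|_2=1$ for which (4) equals 1. By (3), $\xi=(Pgx/\sqrt N)_g$ and $\eta=(Qgy/\sqrt N)_g$ are unit vectors. The contraction $\widetilde C=\bigoplus_gC(\chi(g))$ satisfies $\langle\widetilde C\xi,\eta\rangle=1$, so $\widetilde C\xi=\eta$ and $\widetilde C^*\eta=\xi$. By (2), this says that for every $g\in\mathcal W$,
$$\sum_j\chi_j(g)(C_jP-QB_j)\,gx=0,\qquad \sum_j\overline{\chi_j(g)}(C_j^*Q-PB_j^*)\,gy=0 .$$
Substitute $\chi_j(g)g=B_j^{-1}gB_j$ and $\overline{\chi_j(g)}g=(B_j^*)^{-1}gB_j^*$:
$$\sum_j(C_jP-QB_j)B_j^{-1}\,g\,B_jx=0,\qquad \sum_j(C_j^*Q-PB_j^*)(B_j^*)^{-1}\,g\,B_j^*y=0 .$$

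These equations are linear in $g$, so they hold for all $g\in M_N$. By the independence in Step 1, each of $(gB_jx)_j$ and $(gB_j^*y)_j$ then runs through all triples of vectors. Hence
$$C_jP=QB_j,\qquad Q^*C_j=B_jP^*,$$
and therefore
$$Q^*QB_j=Q^*C_jP=B_jP^*P .$$

Taking $j=1$ gives $Q^*Q=P^*P$. Taking $j=2,3$ shows that $P^*P$ commutes with $U$ and $V$, and hence with all of $M_N$. So $P^*P=I/N$. The $n\times N$ matrix $P$ thus has rank $N$, and $n\ge N$. ∎

**Proof of Theorem A.** Take $N=n+1$ and set
$$\theta=\max\Bigl\{\Bigl\|\sum_jC_j\otimes A_j\Bigr\|:\ C_j\in M_n,\ \|C\|_\infty\le1\Bigr\}.$$
The maximum is attained by compactness, so $0<\theta<1$ by Proposition 4. Put
$$T_j=\frac1\theta\begin{pmatrix}0&0\\A_j&0\end{pmatrix}\quad(j\le3),\qquad T_j=0\quad(j>3).$$
For an operator-valued function $F$ holomorphic near 0, define
$$F(T)=F(0)\otimes I+\sum_j\partial_jF(0)\otimes T_j. \tag{5}$$
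This calculus is unital, and it is multiplicative because $T_iT_j=0$. Let $\pi(f)=f(T)$. A bounded, pointwise convergent net of holomorphic functions converges locally uniformly, so $\pi$ is weakly continuous.

Since $\|B\|_\infty=1$ and $\|B(T)\|=1/\theta>1$, the restriction of $\pi$ to $A(\mathbb D^d)$ is not $(n+1)$-contractive.

To prove $n$-contractivity, let $F\in M_n(H^\infty)$ have norm less than 1. Put $F_0=F(0)$ and
$$C_j=(I-F_0F_0^*)^{-1/2}\,\partial_jF(0)\,(I-F_0^*F_0)^{-1/2}\qquad(j\le3).$$
Lemma 1 gives
$$\left\|\begin{pmatrix}F_0&0\\H&F_0\end{pmatrix}\right\|\le1\iff\bigl\|(I-F_0F_0^*)^{-1/2}H(I-F_0^*F_0)^{-1/2}\bigr\|\le1. \tag{6}$$

For $z\in\mathbb T^3$, take $H=\sum_{j\le3}z_j\partial_jF(0)$. The block matrix in (6) is then the compression of multiplication by $\zeta\mapsto F(\zeta z,0,\dots,0)$ on $H^2(\mathbb D,\mathbb C^n)$ to the polynomials of degree at most one. It is therefore a contraction. Hence $\|C\|_\infty\le1$, and so $\|\theta^{-1}\sum C_j\otimes A_j\|\le1$.

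Now apply (6) with $F_0\otimes I$ in place of $F_0$ and $H=\theta^{-1}\sum_{j\le 3}\partial_jF(0)\otimes A_j$. This gives $\|F(T)\|\le1$. ∎

## 4. Proof of Theorem B

**(a)** Choose $n\ge2$ at least as large as the size of every $\sigma_\lambda$, and take $T$ and $B$ as above. Then $\|\sigma_\lambda(T)\|\le1$ for each $\lambda$, so $\Sigma=\sigma(T)$ is a contraction.

Suppose $\varphi$ satisfies (TF), and write $\widetilde W=W\otimes I$. Since (5) is unital and multiplicative, $I-\widetilde W_{11}\Sigma$ is invertible and
$$\varphi(T)=\widetilde W_{22}+\widetilde W_{21}\Sigma(I-\widetilde W_{11}\Sigma)^{-1}\widetilde W_{12}.$$
Given a vector $h$, put $u=(I-\widetilde W_{11}\Sigma)^{-1}\widetilde W_{12}h$. Then $\widetilde W(\Sigma u\oplus h)=u\oplus\varphi(T)h$, so
$$\|\varphi(T)h\|^2=\|h\|^2+\|\Sigma u\|^2-\|u\|^2\le\|h\|^2 .$$
As $\|B(T)\|>1$, the Schur function $B$ fails (TF).

For the second assertion, note that each $\sigma_\lambda$ itself satisfies (TF), with $W=\begin{pmatrix}0&I\\I&0\end{pmatrix}$. If (TF) characterized the matrix Schur functions, each $\sigma_\lambda$ would be holomorphic, and we have just excluded this.

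**(b)** Let $X=\{0,t\}$ with $t=1/\sqrt2$, and let $\psi_j(x)=\omega_jx$ for distinct $\omega_j\in\mathbb T$. Set $\varphi(0)=0$ and $\varphi(t)=\sqrt{1-2^{-d}}$. Then $1-\varphi\varphi^*=\Delta_{\mathbf 1}$, so (SC) holds for $\Lambda^a$.

The kernel $k=\begin{pmatrix}1&1\\1&2^{d-1}\end{pmatrix}$ is admissible for $\Lambda^{na}$, since $\Delta_\lambda k\equiv1$ for both $\lambda\in\Lambda^{na}$. But the entrywise product
$$(1-\varphi\varphi^*)\,k=\begin{pmatrix}1&1\\1&1/2\end{pmatrix}$$
is not positive. ∎

**The source of the error.** Theorem 2.19 and Lemma 2.21 of [8] assert, on $\mathbb D^d$, that $\psi^+_{\mathbf 1}\sigma=\psi^-_{\mathbf 1}$ has a Schur function solution. There is none for $d\ge2$. The first entry of $\psi_{\mathbf 1}^+$ is 1 and the others are $O(|z|^2)$, so the first row of $\sigma$ would be $\psi_{\mathbf 1}^-(z)+O(|z|^2)$. Along $z=(\zeta,\dots,\zeta)$, this row vanishes at 0 and has derivative of norm $\sqrt d>1$. This contradicts the Schwarz lemma.

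## 5. Proof of Theorem C

### The main step

Let $S_j$ denote multiplication by $z_j$ on $H^2=H^2(\mathbb D^d,\mathcal H)$, and let $E_z:H^2\to\mathcal H$ be evaluation at $z$. If $M$ is multiplication by a Schur function $\varphi$, then
$$E_zE_w^*=\Delta_{\mathbf 1}(z,w)^{-1}I,\qquad E_zS_j=z_jE_z,\qquad E_zM=\varphi(z)E_z. \tag{7}$$

**Proposition 5.** *For every Schur function $\varphi$ on $\mathbb D^d$, $d\ge2$, there are operators $Y_1,Y_2\ge0$ on $H^2$ with*
$$I-MM^*=Y_1+Y_2,\qquad S_jY_jS_j^*\le Y_j\quad(j=1,2).$$

*Proof.* First suppose that $\varphi$ is holomorphic near $\overline{\mathbb D}^d$ and $\|\varphi\|_\infty<1$. Let $\mathcal G\subset L^2(\mathbb T^d,\mathcal H)$ consist of the functions whose frequencies $\alpha$ satisfy $\alpha_j\ge0$ for all $j\ne2$. Then $\mathcal G=\mathcal G_-\oplus H^2$, where $\mathcal G_-$ corresponds to $\alpha_2<0$. Multiplication by $\varphi$ on $\mathcal G$ is a strict contraction
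$$L=\begin{pmatrix}K&0\\H&M\end{pmatrix}.$$
Define
$$Y_1=H(I-K^*K)^{-1}H^*,\qquad Y_2=I-MM^*-Y_1 .$$
Clearly $Y_1\ge0$, and $Y_2\ge0$ by Lemma 1.

Multiplication by $z_1$ is a block diagonal isometry $S_-\oplus S_1$ commuting with $L$. Thus $KS_-=S_-K$ and $HS_-=S_1H$. The first relation gives $S_-^*(I-K^*K)S_-=I-K^*K$. By Lemma 2,
$$S_1Y_1S_1^*=HS_-(I-K^*K)^{-1}S_-^*H^*\le Y_1 .$$

Multiplication by $z_2$ is a unitary on $\mathcal G$ commuting with $L$, and hence with $(I-LL^*)^{-1}$. Its restriction to $H^2$ is $S_2$. By Lemma 1, the compression of $(I-LL^*)^{-1}$ to $H^2$ is $Y_2^{-1}$. Therefore $S_2^*Y_2^{-1}S_2=Y_2^{-1}$, and Lemma 2 gives $S_2Y_2S_2^*\le Y_2$.

For general $\varphi$, apply this to $r\varphi(rz)$ and let $r\uparrow1$. By (7), the adjoints of the multiplication operators converge strongly to $M^*$. Since $0\le Y_j\le I$, the pairs $(Y_1,Y_2)$ have a weak operator cluster point, and it has the required properties. ∎

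### Part (a)

**(AD) $\Rightarrow$ (SC).** For admissible $k$ we have $(I-\varphi\varphi^*)\otimes k=\sum_\lambda\Gamma_\lambda\otimes\Delta_\lambda k\ge0$.

**(SC) $\Rightarrow$ (AD).** Fix a finite set $F\subset X$ and a projection $p$ onto the span of orthonormal vectors $u_1,\dots,u_m\in\mathcal H$. Regard $pL(\mathcal H)p$-valued kernels on $F$ as finite matrices, and extend them by zero to $X$.

Let $\mathcal C$ be the cone of sums $\sum\Delta_\lambda\Gamma_\lambda$ with positive kernels $\Gamma_\lambda$ of this kind. It is closed, because $\Delta_\lambda(x,x)>0$ bounds each $\Gamma_\lambda$ in terms of the sum. It contains every positive kernel, because $1/\Delta_\lambda$ is a positive kernel by the geometric series.

Suppose $G=p(I-\varphi\varphi^*)p|_{F\times F}$ is not in $\mathcal C$. By finite-dimensional separation, there is a Hermitian kernel $k$ such that the functional
$$\ell(G')=\sum_{x,y\in F}\sum_{i,j}G'(x,y)_{ij}\,k(x,y)_{ij}$$
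is nonnegative on $\mathcal C$ and negative at $G$. Testing on $\Gamma$ and $\Delta_\lambda\Gamma$, for positive $\Gamma$ of rank one, shows that $k$ is admissible. With $u=\sum_iu_i\otimes u_i$, condition (SC) then gives the contradiction
$$\ell(G)=\sum_{x,y\in F}\bigl\langle\bigl((I-\varphi(x)\varphi(y)^*)\otimes k(x,y)\bigr)u,u\bigr\rangle\ge0 .$$

So $G=\sum\Delta_\lambda\Gamma_\lambda^{F,p}$ with positive kernels $\Gamma_\lambda^{F,p}$. The diagonal of this identity, together with positivity, gives
$$\|\Gamma^{F,p}_\lambda(x,y)\|^2\le\Delta_\lambda(x,x)^{-1}\Delta_\lambda(y,y)^{-1}.$$
By Tychonoff's theorem, these kernels have a pointwise weak operator cluster point as $F$ and $p$ increase. It satisfies (AD).

**(AD) $\Leftrightarrow$ (TF′).** Positive kernels are exactly those of the form $\Gamma_\lambda(x,y)=\gamma_\lambda(x)\gamma_\lambda(y)^*$. So (AD) can be written as
$$\gamma^-(x)\gamma^-(y)^*+I=\gamma^+(x)\gamma^+(y)^*+\varphi(x)\varphi(y)^* .$$
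This follows at once from (TF′). Conversely, it says that
$$[\,\gamma^-(y)\ \ I\,]^*h\longmapsto[\,\gamma^+(y)\ \ \varphi(y)\,]^*h$$
extends to an isometry between two closed subspaces of $\mathcal E\oplus\mathcal H$. Enlarge one $\mathcal E_\lambda$ by a summand of sufficiently large infinite dimension, extending $\gamma_\lambda$ by zero. The two orthogonal complements then have equal dimension, so the isometry extends to a unitary $W^*$.

**(TF′) $\Rightarrow$ (TF).** Since $\gamma^-=\gamma^+\sigma$, the first component of (TF′) gives $\gamma^+=W_{21}(I-\sigma W_{11})^{-1}$. The second gives $\varphi=W_{22}+\gamma^+\sigma W_{12}$, which is (TF).

### Part (b)

**(S) $\Rightarrow$ (AD).** By (7),
$$\frac{I-\varphi(z)\varphi(w)^*}{\Delta_{\mathbf 1}(z,w)}=E_z(I-MM^*)E_w^* .$$
This is (AD) for $\Lambda^a$. By (7) and Proposition 5, the right side also equals
$$\sum_{j=1}^2\frac{E_z(Y_j-S_jY_jS_j^*)E_w^*}{1-z_j\bar w_j}.$$
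Multiplying by $\Delta_{\mathbf 1}$ gives (AD) for $\Lambda^{na}$. In both cases $\Gamma_\lambda(z,w)=E_zG^\lambda E_w^*$ for a bounded operator $G^\lambda\ge0$.

**(SC) $\Rightarrow$ (S).** The kernel $\Delta_{\mathbf 1}^{-1}I$ is admissible, so $(I-\varphi\varphi^*)/\Delta_{\mathbf 1}\ge0$. In particular $\|\varphi(z)\|\le1$. Moreover, $E_w^*h\mapsto E_w^*\varphi(w)^*h$ extends to a contraction on $H^2$, whose adjoint is multiplication by $\varphi$. Hence $\varphi h\in H^2$ for every $h\in\mathcal H$, and $\varphi$ is holomorphic.

**(S) $\Rightarrow$ (vN).** Let $\pi$ be a weakly continuous Brehmer representation, and let $\rho$ be its restriction to the constants. As a unital contractive homomorphism of a C\*-algebra, $\rho$ is a $*$-representation. Its range commutes with each $T_j$, and so with each $T_j^*$. Also $\|T_j\|\le1$, since $\Delta_{e_j}[T]\ge0$.

Fix $0<r<1$, and put $R=rT$ and $\varphi_r(z)=\varphi(rz)$. Apply the identity $1-r^2t=(1-r^2)+r^2(1-t)$ to each factor of $\Delta_\lambda$. This writes $\Delta_\lambda[R]$ as a convex combination of the operators $\Delta_\mu[T]$ with $\mu\le\lambda$. Hence $\Delta_\lambda[R]\ge0$.

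Expand the decomposition obtained above in power series, and replace each term $c\,z^\alpha\bar w^\beta$ by $R^\alpha\rho(c)R^{*\beta}$. The coefficients are bounded and $\|R_j\|\le r$, so all the series converge absolutely. We obtain
$$I-\pi(\varphi_r)\pi(\varphi_r)^*=\sum_\lambda\sum_{\alpha,\beta}R^\alpha\Delta_\lambda[R]^{1/2}\,\rho(G^\lambda_{\alpha\beta})\,\Delta_\lambda[R]^{1/2}R^{*\beta},$$
where $(G^\lambda_{\alpha\beta})$ is the block matrix of $G^\lambda$ with respect to the monomials. The right side is positive, because $G^\lambda\ge0$ and $\rho$ is a $*$-representation. Thus $\|\pi(\varphi_r)\|\le1$. Letting $r\uparrow1$ and using weak continuity gives $\|\pi(\varphi)\|\le1$.

**(vN) $\Rightarrow$ (S).** Evaluation at any point of $\mathbb D^d$ is a weakly continuous Brehmer representation. ∎

Applying the theorem to $\mathcal H^n$ shows that weakly continuous Brehmer representations are completely contractive.

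**Remark 6.** In [8], contractivity on constants is treated as automatic, and only $\|T_j\|\le1$ and $\Delta_\lambda[T]\ge0$ for $\lambda\in\Lambda$ are required. Neither of our additional hypotheses can be dropped.

First, if $\dim\mathcal H\ge2$, conjugating evaluation at 0 by a suitable invertible operator gives a noncontractive representation with $T=0$.

Second, let $d=4$ and $\Lambda=\Lambda^a$. Take $T_1,T_2,T_3$ from Theorem A, and let $Z$ be the bilateral shift. The commuting contractions $(T_1\otimes I,T_2\otimes I,T_3\otimes I,I\otimes Z)$ satisfy $\Delta_{\mathbf 1}=0$, because the last one is unitary. They have the weakly continuous calculus
$$f\mapsto I\otimes f(0,0,0,Z)+\sum_{j\le3}T_j\otimes(\partial_jf)(0,0,0,Z).$$
Applied entrywise, this calculus sends the Schur function $B$ to an operator of norm $1/\theta>1$.

## References

1. J. Agler, *On the representation of certain holomorphic functions defined on a polydisc*, Oper. Theory Adv. Appl. 48 (1990), 47–66.
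2. T. Andô, *On a pair of commutative contractions*, Acta Sci. Math. (Szeged) 24 (1963), 88–90.
3. B. Bagchi, T. Bhattacharyya and G. Misra, *Some thoughts on Ando's theorem and Parrott's example*, Linear Algebra Appl. 341 (2002), 357–367.
4. J. A. Ball, C. Sadosky and V. Vinnikov, *Scattering systems with several evolutions and multidimensional input/state/output systems*, Integral Equations Operator Theory 52 (2005), 323–393.
5. S. Barik and B. K. Das, *Isometric dilations of commuting contractions and Brehmer positivity*, arXiv:2004.12610.
6. K. Bickel, *Fundamental Agler decompositions*, arXiv:1206.0283.
7. K. Bickel and G. Knese, *Canonical Agler decompositions and transfer function realizations*, arXiv:1312.0177.
8. M. A. Dritschel, *Realizations via preorderings with application to the Schur class*, arXiv:1503.01319.
9. M. A. Dritschel and S. McCullough, *Test functions, kernels, realizations and interpolation*, in Operator Theory, Structured Matrices, and Dilations, Theta, 2007, 153–179.
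10. M. Gerhold and O. M. Shalit, *Dilations of $q$-commuting unitaries*, arXiv:1902.10362.
11. A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov and H. J. Woerdeman, *Classes of tuples of commuting contractions satisfying the multivariable von Neumann inequality*, J. Funct. Anal. 256 (2009), 3035–3054.
12. G. Knese, *Kernel decompositions for Schur functions on the polydisk*, arXiv:0909.1828.
13. G. Knese, *Kummert's approach to realization on the bidisk*, arXiv:1907.13191.
14. S. Mandal and S. K. Ray, *Failure of rational dilation on the tetrablock via Parrott homomorphisms*, arXiv:2609.37698.
15. G. Misra, *Completely contractive Hilbert modules and Parrott's example*, Acta Math. Hungar. 63 (1994), 291–303.
16. S. Parrott, *Unitary dilations for commuting contractions*, Pacific J. Math. 34 (1970), 481–490.
17. V. I. Paulsen, *Representations of function algebras, abstract operator spaces, and Banach space geometry*, J. Funct. Anal. 109 (1992), 113–129.
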